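\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[The regularity threshold in Birkhoff normal form]{The regularity threshold in Birkhoff normal form for Hamiltonian PDEs on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many derivatives are needed for solutions of size $\eps$ of a non-resonant Hamiltonian PDE to remain stable for a time $\eps^{-r}$. In the abstract theorem of Liu and Xiang we reduce the loss of derivatives from $r\tau$ to $r\tau/2$, and we show that this is optimal up to an additive constant. For the nonlinear wave equation on the circle we lower the required Sobolev index from $O(r^4)$ to $O(r^2)$, and we show that stability of the actions requires an index at least linear in $r$. For the cubic Schr\"odinger equation on $\T^d$, $d\ge2$, with almost any convolution potential whose Fourier coefficients decay like $|a|^{-m}$, the threshold has exact order $mr$. In particular, for every $s>1$ the $H^s$ norm of some small solutions grows by any prescribed factor in polynomial time.
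\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two standard models for the long time behavior of small solutions on a torus are the nonlinear wave equation
\begin{equation}\label{NLW}
u_{tt}-u_{xx}+mu+f(x,u)=0,\qquad x\in\T,
\end{equation}
and the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\ii u_t=-\Delta u+V*u+g(x,u,\bar u),\qquad x\in\T^d,\ d\ge2 .
\end{equation}
In Fourier variables both take the form
\begin{equation}\label{H}
\ii\dot\xi_a=\frac{\partial H}{\partial\bar\xi_a},\qquad H=H_0+P,\qquad H_0=\sum_{a\in\Z^d}\omega_a|\xi_a|^2,
\end{equation}
where $P$ vanishes to order at least three. Put $\jp a=1+|a|$, $\|\xi\|_s^2=\sum\jp a^{2s}|\xi_a|^2$, and let $J_a=\sum_{|b|=|a|}|\xi_b|^2$ be the super-actions. We call the origin \emph{$r$-stable in $H^s$} if there are $c,C,\eps_*>0$ such that $\|\xi(0)\|_s\le\eps\le\eps_*$ implies
\begin{align}
\|\xi(t)\|_s&\le2\eps&&\text{for }|t|\le c\eps^{-r-1},\label{stab1}\\
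\sup_a\jp a^{2s}|J_a(t)-J_a(0)|&\le C\eps^3&&\text{for }|t|\le c\eps^{-r}.\label{stab2}
\end{align}
Let $s_*(r)$ be the infimum of the $\sigma$ such that this holds for all $s>\sigma$.

Bambusi \cite{B03} and Bambusi--Gr\'ebert \cite{BG06} proved by Birkhoff normal form that $s_*(r)$ is finite for typical values of the parameters. For the Schr\"odinger equation on the circle, a bound linear in $r$ is due to Biasco--Massetti--Procesi \cite{BMP}. Liu and Xiang \cite{LX} proved an abstract theorem in which $s_*(r)\le r\tau+O(1)$, where $\tau$ is the exponent in the non-resonance condition. They deduced $s_*(r)=O(r^4)$ for \eqref{NLW} and $s_*(r)=O(r)$ for \eqref{NLS}. The more recent estimates of Feola--Massetti \cite{FM} for \eqref{NLW} use $O(r^5)$ derivatives.

It is natural to doubt that $s_*(r)$ has to grow at all. As Bernier and Gr\'ebert point out in \cite{BeG2}, numerical experiments suggest stability at low regularity. They proved it there for multipliers that are constant on dyadic blocks, and in \cite{BeG1} they controlled the low actions in the energy space. On the side of instability, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} constructed an energy cascade for the cubic equation with $V=0$. Guardia \cite{Gu} transferred it to convolution potentials by placing it at frequencies where $V$ is negligible. The time bound stated there for data small in $H^s$ is superpolynomial, so it does not restrict $s_*(r)$. For multiplicative potentials see \cite{BGL}, where the data are not small in $H^s$ if $s>1$. Yu and Li \cite{YL} proved that certain stability times in Gevrey and ultra-differentiable classes are sharp, using specially built nonlocal equations.

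We improve the upper bounds of \cite{LX} and prove lower bounds. Our results are summarized below. Here $s_0$ is the order of the perturbation, and in the last row $|\hat V_a|\lesssim\jp a^{-m}$ with $m>d/2$.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
&upper bound in \cite{LX}&new upper bound&lower bound ($r$ large)\\\hline
abstract&$s_0+r\tau+\frac{d+1}2$&$s_0+(\lfloor\frac r2\rfloor+1)\tau+\frac d2$&$s_0+\frac{r\tau}2$\\
\eqref{NLW}&$63r(r+2)^3+1$&$\frac92(r+2)^2+\frac12$&$\frac r{22}$\\
\eqref{NLS}&$15(m+2d+1)r+\frac{d+1}2$&$\frac12(m+7d)(r+2)+\frac d2$&$\frac m8(r-1)$
\end{tabular}
\end{center}
The lower bounds hold, respectively, for an example in the abstract class, for $f=u^3+u^4$ and every mass in $[1,2]$, and for $g=|u|^2u$ and almost every potential. In the last case the bound persists if the factor $2$ in \eqref{stab1} is replaced by any constant. Thus almost global stability at a fixed regularity is false for generic decaying potentials.

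All three lower bounds rest on one mechanism. A few low modes of size $\eps$ shift the frequencies of the high modes by a power of $\eps$. Such shifts are normally used to avoid resonances, as in \cite{KP,FGL}. We use them to create an exact resonance among modes of frequency $N=\eps^{-O(1)}$, which then acts in time $N^{O(s)}$. For \eqref{NLS}, each mode of the cascade of \cite{CKSTT} is tuned separately by a low mode perpendicular to it. For \eqref{NLW}, we use a five-wave resonance built from Fibonacci numbers.

For the wave equation the picture remains incomplete. We do not close the gap between $r$ and $r^2$, and our lower bound concerns \eqref{stab2} only. A linear upper bound would follow if the exponent $9l$ in Lemma \ref{KGdiv} could be replaced by a constant, which we have not been able to prove. We also do not track the dependence of constants on $r$, so we do not address the sub-exponential corollaries of \cite{LX}.

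Section \ref{s2} states the abstract results and Section \ref{s3} proves them. Section \ref{s4} treats the two equations. The Appendix contains a sublevel estimate and a normal form lemma in $\ell^1$.

\section{Statement of abstract results}\label{s2}

We follow the setting of \cite{LX}. For $j=(\delta,a)\in\{\pm1\}\times\Z^d$, let $z_j=\xi_a$ if $\delta=1$ and $z_j=\bar\xi_a$ if $\delta=-1$. For $\bj=(\delta_k,a_k)_{k=1}^l$ put
\[
z_{\bj}=z_{j_1}\cdots z_{j_l},\qquad \M(\bj)=\sum\delta_ka_k,\qquad \Omega(\bj)=\sum\delta_k\omega_{a_k},\qquad \Pi(\bj)=j_3^*\cdots j_l^*,
\]
where $j_1^*\ge\dots\ge j_l^*$ is the rearrangement of the numbers $\jp{a_k}$. The \emph{net multiplicity} of $a$ in $\bj$ is $\sum_{a_k=a}\delta_k$. Let $\mathcal J_l$ be the set of those $\bj$ whose entries can be grouped in pairs with opposite signs and equal moduli $|a_k|$. The Poisson bracket is normalized by $\frac d{dt}F\circ\Phi_G^t=\{F,G\}\circ\Phi^t_G$, where $\Phi_G^t$ is the flow of the Hamiltonian vector field $X_G$. Then $\{H_0,z_{\bj}\}=\ii\Omega(\bj)z_{\bj}$.

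Let $\F_l^\sigma$ be the space of real-valued homogeneous polynomials $f=\sum f_{\bj}z_{\bj}$ of degree $l$, with symmetric coefficients, such that
\[
|f|_{\sigma,N}=\sup_{\bj}\jp{\M(\bj)}^N\,\Pi(\bj)^{-\sigma}|f_{\bj}|<\infty\qquad\text{for every }N.
\]
We assume that for some $s_0\ge0$ and $R>0$,
\begin{equation}\label{A}
P=\sum_{l\ge3}P_l,\qquad P_l\in\F_l^{s_0},\qquad |P_l|_{s_0,N}\le C_NR^{-l}\quad\text{for all }l,N.
\end{equation}
Fix $\gamma,\tau>0$. We call $\bj$ \emph{non-resonant} if
\begin{equation}\label{B}
|\Omega(\bj)|\ge\gamma\big(\jp{\M(\bj)}\,\Pi(\bj)\big)^{-\tau}.
\end{equation}
The frequencies are \emph{non-resonant up to order $n$} if \eqref{B} holds for all $\bj\notin\mathcal J_l$ with $3\le l\le n$. The corresponding hypotheses of \cite{LX} imply \eqref{A} and \eqref{B}.

\begin{theorem}\label{main}
Assume \eqref{A}, and that the frequencies are non-resonant up to order $3$. Let $r\ge1$ and
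\begin{equation}\label{thr}
s>s_0+\Big(\Big\lfloor\frac r2\Big\rfloor+1\Big)\tau+\frac d2 .
\end{equation}
Then there is an analytic canonical transformation $\phi$ of a neighborhood of the origin in $\ell^2_s$ such that $H\circ\phi=H_0+\mathscr Z+\mathscr R$, where
\begin{enumerate}
\item[(i)] $\|\phi^{\pm1}(\xi)-\xi\|_s\le C\|\xi\|_s^2$;
\item[(ii)] $\mathscr Z$ is a polynomial of degree at most $r+2$ with no non-resonant monomial;
\item[(iii)] $\|X_{\mathscr R}(\xi)\|_s\le C\|\xi\|_s^{r+2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If, in addition, the frequencies are non-resonant up to order $r+2$, then the origin is $r$-stable in $H^s$ for all $s$ satisfying \eqref{thr}.
\end{corollary}

The next theorem shows that \eqref{thr} cannot be lowered by more than $\tau+d/2$.

\begin{theorem}\label{opt}
Given $d,s_0,\tau,r$, there is a Hamiltonian satisfying the hypotheses of Corollary \ref{cor} with the following property. For each $s\ge2$ there is a sequence of solutions with $\eps=\|\xi(0)\|_s\to0$ and
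\[
\|\xi(T)\|_s>2\eps\qquad\text{for some }T\le C\eps^{-1-2(s-s_0)/\tau}.
\]
In particular \eqref{stab1} fails for $2\le s<s_0+r\tau/2$.
\end{theorem}

\section{Proof of the normal form theorem and of its optimality}\label{s3}

The first lemma is a version, without explicit constants, of estimates in \cite[Section 3]{LX}.

\begin{lemma}\label{calc}
Let $f\in\F_l^\sigma$ and $g\in\F_{l'}^\sigma$.
\begin{enumerate}
\item[(i)] If $s>\sigma+d/2$ and $N=s+d$, then $X_f$ is a bounded polynomial map of $\ell^2_s$, and $\|X_f(\xi)\|_s\le C^l|f|_{\sigma,N}\|\xi\|_s^{l-1}$.
\item[(ii)] $\{f,g\}\in\F_{l+l'-2}^\sigma$.
\item[(iii)] There is $\chi\in\F_l^{\sigma+\tau}$ such that $f+\{H_0,\chi\}$ is obtained from $f$ by deleting its non-resonant monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w(\bj)=(j_1^*)^{-2}\prod_k\jp{a_k}$. Since $j_1^*\le l\jp\M j_2^*$, we have $w\le\Pi\le l\jp\M w$. So $\Pi$ may be replaced by $w$ in the definition of $\F_l^\sigma$.

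(i) We have $\jp{a_l}w(\bj)\le\prod_{k<l}\jp{a_k}$. Hence $\jp a^\sigma|(X_f)_a|$ is at most $l^{\sigma+1}|f|_{\sigma,N}$ times the convolution of $\jp a^{\sigma-N}$ with $l-1$ copies of $\jp a^\sigma(|\xi_a|+|\xi_{-a}|)$. The claim follows because $\ell^2_{s-\sigma}$ is a convolution algebra.

(ii) Let $\bj$ arise by contracting $\bj'$ and $\bj''$ along an index $c$. Then $\jp cj_1^*\le j_1'^*j_1''^*$, so $w(\bj')w(\bj'')\le w(\bj)$. Also $\M(\bj)=\M(\bj')+\M(\bj'')$. Once the other indices are fixed, $c$ is determined by its sign and by $\M(\bj')$. We conclude with $\sum_{b'}\jp{b'}^{-N}\jp{b-b'}^{-N}\le C\jp b^{-N}$ for $N>d$.

(iii) Take $\chi_{\bj}=\ii f_{\bj}/\Omega(\bj)$ for non-resonant $\bj$, and $\chi_{\bj}=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\sigma_k=s_0+k\tau$. For $l=3,\dots,r+2$ we apply Lemma \ref{calc}(iii) to the current term of degree $l$, and compose with the time-one flow of the resulting $\chi_l$. We claim that after each step there is no cubic term, and that
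\begin{equation}\label{ind}
\text{the term $Q_n$ of degree $n\ge4$ belongs to }\F_n^{\sigma_{\lfloor n/2\rfloor-1}}.
\end{equation}
Since $\mathcal J_3=\emptyset$, the first step removes all of $P_3$. As $\chi_3\in\F_3^{\sigma_1}$, all remaining terms lie in $\F^{\sigma_1}$, which gives \eqref{ind}.

Let $l\ge4$. By \eqref{ind}, $\chi_l\in\F_l^{\sigma_{\lfloor l/2\rfloor}}$. Apart from $\{H_0,\chi_l\}$, the new terms are iterated brackets with $\chi_l$ of some $Q_n$, $n\ge4$, or of $\{H_0,\chi_l\}$, which is a part of $-Q_l$. Such a bracket has degree at least $\max(n,l+2)$, with $n=l$ in the second case. By Lemma \ref{calc}(ii) it lies in $\F^{\sigma_k}$ with $k=\max(\lfloor n/2\rfloor-1,\lfloor l/2\rfloor)$. So \eqref{ind} is preserved. In other words, once the cubic terms are gone, a further loss $\tau$ occurs only every second degree.

All generating functions therefore lie in $\F^{\sigma_{\lfloor r/2\rfloor+1}}$. By \eqref{thr} and Lemma \ref{calc}(i), their vector fields and $X_P$ are analytic near the origin of $\ell_s^2$. This gives (i). Since
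\[
H_0\circ\Phi^1_\chi=H_0+\int_0^1\{H_0,\chi\}\circ\Phi_\chi^t\,dt,
\]
the vector field of $H\circ\phi-H_0$ is analytic as well. Let $\mathscr Z$ be the Taylor polynomial of $H\circ\phi-H_0$ of degree $r+2$. Then (ii) and (iii) follow. As usual, identities involving the unbounded $H_0$ are justified on Galerkin truncations, for which all estimates are uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The monomials of $\mathscr Z$ now belong to the sets $\mathcal J_l$, so $H_0+\mathscr Z$ commutes with every $J_a$. Let $\xi'=\phi^{-1}(\xi)$. By (iii), the time derivatives of $\|\xi'\|_s^2$ and of $\jp a^{2s}J_a(\xi')$ are at most $C\|\xi'\|_s^{r+3}$. A continuity argument and (i) give \eqref{stab1} and \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
We use invariant blocks of modes in which a quartic term cancels a small detuning. The same device appears, in other regularity classes, in \cite{YL}.

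Let $e=(1,0,\dots,0)$ and $q=4(r+2)$. Choose an integer $p\ge3$ with $p^\tau\ge q$, and put $\mathcal N=\{p,p^2,\dots\}$. Enumerate $\Z^d\setminus\{2ne:n\in\mathcal N\}$ as $b_1,b_2,\dots$, and set
\begin{gather*}
\omega_{b_i}=q^i,\qquad \omega_{2ne}=2\omega_{ne}-n^{-\tau},\\
P=\sum_{n\in\mathcal N}\Big(2n^{s_0}\operatorname{Re}(\xi_{ne}^2\bar\xi_{2ne})+|\xi_0|^2|\xi_{2ne}|^2\Big).
\end{gather*}
Then \eqref{A} holds. Let $\bj\notin\mathcal J_l$ with $l\le r+2$. We have $\Omega(\bj)=\sum h_iq^i-\sum k_nn^{-\tau}$, where $k_n$ is the net multiplicity of $2ne$, $\sum|k_n|\le l$ and $\sum|h_i|\le2l$. If some $h_i\ne0$, the first sum is a nonzero multiple of $q$, and $|\Omega|\ge1$. Otherwise some $k_n\neq0$. For the least such $n$ we have $|\Omega|\ge n^{-\tau}/2$. Moreover $ne$ has net multiplicity $-2k_n$, so $\Pi(\bj)\ge n$. Thus \eqref{B} holds with $\gamma=1/2$.

The modes $0,ne,2ne$ span an invariant subspace on which $|\xi_0|$ is constant. With $|\xi_0|^2=n^{-\tau}$ and $\lambda=\sqrt2\,n^{s_0}A$, it contains the solution
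\[
\xi_{ne}=\frac{A\,\mathrm e^{-\ii\omega_{ne}t}}{\cosh\lambda t},\qquad \xi_{2ne}=-\frac{\ii A}{\sqrt2}\,\mathrm e^{-2\ii\omega_{ne}t}\tanh\lambda t .
\]
Take $A\jp n^s=10n^{-\tau/2}$, so that $\eps=\sqrt{101}\,n^{-\tau/2}$. At $T=2/\lambda$, for $s\ge2$ and large $n$, we have $\|\xi(T)\|_s\ge25n^{-\tau/2}>2\eps$. Finally $T\le Cn^{s-s_0+\tau/2}$.
\end{proof}

\section{Applications}\label{s4}

We assume that the Hamiltonian density of the nonlinearity is real and vanishes to order three at $u=0$. We also assume that it is holomorphic in a fixed neighborhood of $u=0$ (of $(u,\bar u)=0$ for \eqref{NLS}), where it is smooth in $x$ with bounded derivatives of every order. Cauchy estimates in $u$ and integration by parts in $x$ then give \eqref{A} with $s_0=0$.

\subsection{Nonlinear wave equation in one dimension}

Let $m\in[1,2]$, $\omega_a=\sqrt{a^2+m}$ and $\partial_uF=f$. Then \eqref{NLW} has the form \eqref{H} with
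\[
u=\sum_a\frac{\xi_a\mathrm e^{\ii ax}+\bar\xi_a\mathrm e^{-\ii ax}}{\sqrt{2\omega_a}},\qquad P=\frac1{2\pi}\int_\T F(x,u)\,dx .
\]
The norm $\|\xi\|_s$ is equivalent to the norm of $(u,u_t)$ in $H^{s+1/2}\times H^{s-1/2}$.

\begin{theorem}\label{KGup}
For almost every $m\in[1,2]$, every $f$ and every $r\ge1$, the origin is $r$-stable in $H^s$ for all $s>\frac92(r+2)^2+\frac12$.
\end{theorem}

\begin{theorem}\label{KGlow}
There is an absolute constant $s_1$ with the following property. Let $f=u^3+u^4$, $m\in[1,2]$ and $s\ge s_1$. Then there are $c>0$ and a sequence of smooth solutions with $\eps=\|\xi(0)\|_s\to0$ such that
\[
\sup_a\jp a^{2s}|J_a(T)-J_a(0)|\ge c\eps^2\qquad\text{for some }T\le\eps^{-22s}.
\]
Hence $s_*(r)\ge r/22$ for $r>22s_1$.
\end{theorem}

The upper bound rests on the following lemma. The corresponding exponent in \cite{LX} is cubic in $l$.

\begin{lemma}\label{KGdiv}
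For almost every $m$ and each $l\ge3$, there is $\gamma>0$ such that $|\Omega(\bj)|\ge\gamma\Pi(\bj)^{-9l}$ for all $\bj\notin\mathcal J_l$.
\end{lemma}

\begin{proof}
Constants may depend on $l$. Order $|a_1|\ge\dots\ge|a_l|$, and put $g=\sum_{k\ge3}\delta_k\omega_{a_k}$, so that $|g|\le C\Pi$. After cancellations, $\Omega=\sum_{i=1}^kw_i\omega_{b_i}$ with $0\le b_1<\dots<b_k$ and nonzero integers $w_i$.

If $b_1>|a_3|$, then $\Omega$ is a nontrivial signed sum of at most two frequencies, so $|\Omega|\ge c$. Otherwise $\jp{b_1}^{\max(1,k-2)}\le\Pi$, and hence $\jp{b_1}^{3k-2}\le\Pi^7$. Put $\eta=\gamma\Pi^{-9l}$ with $\gamma$ small. In both cases, Lemma \ref{sub} gives
\begin{equation}\label{one}
\operatorname{meas}\{m:|\Omega|<\eta\}\le C(\eta\Pi^7)^{1/l}\le C\gamma^{1/l}\Pi^{-6}.
\end{equation}
Fix $j_3,\dots,j_l$. We show that the union of these sets over $j_1,j_2$ has measure at most $C\gamma^{1/(8l)}\Pi^{-1-1/l}$. This is summable in $j_3,\dots,j_l$, and the lemma follows by letting $\gamma\to0$.

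If $\delta_1=\delta_2$, then $|\Omega|<1$ forces $|a_1|\le C\Pi$. There are at most $C\Pi^2$ pairs $j_1,j_2$, and \eqref{one} suffices.

Otherwise we may assume $\delta_1=1=-\delta_2$. Write $b=|a_2|$ and $n=|a_1|-|a_2|$, so that
\[
\Omega=h_b:=\omega_{b+n}-\omega_b+g .
\]
Only $n\le C\Pi$ can contribute. For $n=0$ we have $h_b=g$ for all $b$, and we use \eqref{one}. Fix $n\ge1$, and put $\eta_0=\gamma^{1/8}\Pi^{-2l}$ and $B=2/\eta_0$.

\emph{The range $b>B$.} If $g\equiv0$, then $|n+g|\ge1$. If not, Lemma \ref{sub} applies to $n+g$ with $k\le l-2$ and $\jp{b_1}^k\le\Pi$. So $|n+g|\ge\eta_0$ outside a set of measure
\[
C(\eta_0\Pi^3)^{1/(l-2)}\le C\gamma^{1/(8l)}\Pi^{-2-1/l}.
\]
Since $|h_b-n-g|\le1/b$, we get $|h_b|\ge\eta_0/2\ge\eta$ outside that set.

\emph{The range $b\le B$.} Regard $b$ as a real variable in $[-1,B+1]$. Then
\[
\partial_bh_b=\int_b^{b+n}\frac{m\,dv}{(v^2+m)^{3/2}}\ge cB^{-3}.
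\]
Let $\beta(m)$ be the root of $h_\beta(m)=0$ in this interval, when there is one. If $|h_b(m)|<\eta$ for an integer $b\in[0,B]$, then $\beta(m)$ exists and $|\beta(m)-b|\le C\eta B^3<1$.

The function $\beta$ is smooth and semialgebraic, with complexity bounded in terms of $l$. By uniform finiteness in semialgebraic families \cite{BCR}, its domain is a union of at most $C$ intervals, on each of which either $|\beta'|\ge1$ or $|\beta'|\le1$. An interval of the first kind contributes measure at most $C\eta B^4\le C\gamma^{1/2}\Pi^{-l}$. On an interval of the second kind at most four integers $b$ occur, and we apply \eqref{one} to each. Summing over $n\le C\Pi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KGup}]
Apply Corollary \ref{cor} with $\tau=9(r+2)$, $s_0=0$ and $d=1$.
\end{proof}

We now prepare the proof of Theorem \ref{KGlow}. For large even $k$, let $p_0,p_1,p_2$ be the Fibonacci numbers $F_k,F_{k+1},F_{k+2}$. Put
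\[
M=p_0,\qquad Q=p_0p_1p_2,\qquad q=p_1+p_2-p_0,\qquad L=\lfloor M^{3/4}\rfloor .
\]
The $p_i$ are pairwise coprime, $p_2=p_0+p_1$, and $p_1/p_0$ tends to the golden ratio $\varphi$. Moreover
\begin{equation}\label{fib}
\frac1{p_1}+\frac1{p_2}-\frac1{p_0}=-\frac1Q,\qquad \frac1{p_1^3}+\frac1{p_2^3}-\frac1{p_0^3}=-\frac3Q+O(M^{-5}).
\end{equation}
In what follows $M\to\infty$, and constants may depend on $s$ but not on $M$.

We restrict to the invariant set of modes $a\in L\Z$, and write $\zeta=\xi_0$, $I=|\zeta|^2$ and $y_x=\xi_{Lx}$ for $x\ne0$. Fix $K\ge80s$. Let $\E$ consist of the multi-indices of length at most $K$ in which $\sum\delta_k|a_k|\ne0$, or in which $0$ has nonzero net multiplicity. Since $\omega_a=|a|+O(1/L)$ for $a\neq0$, we have $|\Omega|\ge1/2$ on $\E$. Lemma \ref{l1}, with $\varrho_a=\omega_a^{-1/2}$, transforms $H$ into $G+R$, where $\|X_R(\xi)\|_{\ell^1}\le C\|\xi\|_{\ell^1}^K$ and
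\[
G=h(I)+\sum_{x\neq0}\lambda_{Lx}(I)|y_x|^2+G_3(y;I)+\dots+G_K(y;I).
\]
Here $G_l$ has degree $l$ in $y$ and $\|G_l\|\le C$. Since $P_3=0$, we have $\|G_3\|\le CI$, and $G_5$ differs by $O(I)$ from the corresponding part of $P_5$. In each monomial of $G$, the positive and the negative modes separately have zero momentum.

\begin{lemma}\label{shift}
There is a polynomial $A(I)=\frac3{2\omega_0}I+O(I^2)$, independent of $a$ and $L$, such that $\lambda_a(I)=\omega_a+A(I)/\omega_a+O(I^2\omega_a^{-3})$.
\end{lemma}

\begin{proof}
By momentum conservation no term is linear in $y$. So we may discard all terms of degree at least three in $y$ throughout the normalization. We claim that each Taylor term other than $H_0$ then has the form
\[
p+\sum_{a\ne0}\Big[\Big(\frac{A}{\omega_a}+B_a\Big)|\xi_a|^2+\operatorname{Re}(C_a\xi_a\xi_{-a})\Big].
\]
Here $p,A,B_a,C_a$ are polynomials in $\zeta,\bar\zeta$ vanishing to orders at least $4,2,4,2$. The first two do not depend on $a$ or $L$, while $B_a=O(\omega_a^{-3})$ and $C_a=O(\omega_a^{-1})$.

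This is true for $P$. Solving a homological equation divides the monomials of $p,A,B_a$ by multiples of $\omega_0$, and those of $C_a$ by $2\omega_a+O(K)$. So generating functions have the same form, with $C_a=O(\omega_a^{-2})$. Brackets with $p$ preserve the form. Modulo discarded terms, two diagonal terms commute, a diagonal and an off-diagonal term give an off-diagonal one, and two off-diagonal terms give a contribution to $B_a$ of size $O(\omega_a^{-3})$. The claim follows by induction. The linear term of $A(I)$ is read off from $P_4$.
\end{proof}

Put $m'=m+2A(I)$, and let $0\le I\le C_1M^{-1/2}$, with $C_1$ to be chosen. For $|a|=Lx$, Lemma \ref{shift} gives
\begin{equation}\label{psi}
\frac{2L}{m'}(\lambda_a-|a|)=\frac1x-\frac{m'}{4L^2x^3}+O\Big(\frac1{ML^2x^3}\Big).
\end{equation}
To a monomial of $G_l$ we attach the nonzero integers $x_k=\delta_k|a_k|/L$, whose sum is zero. We put $x_{\min}=\min|x_k|$ and define its normalized divisor
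\begin{equation}\label{D}
D=\frac{2L}{m'}\sum\delta_k\lambda_{a_k}=\Sigma+O(L^{-2}x_{\min}^{-3}),\qquad \Sigma=\sum\frac1{x_k}.
\end{equation}
We call $y_{p_0},y_{p_1},y_{p_2}$ and their conjugates the \emph{pumps}. For $x\ge1$, let $D_x$ be the divisor of
\[
\mathfrak m_x=y_{p_1}y_{p_2}\bar y_{p_0}\,y_x\bar y_{x+q}.
\]

\begin{lemma}\label{tune}
There are an integer $n\asymp M^2$ and an interval $\mathcal I\subset[0,C_1M^{-1/2}]$ at whose endpoints $D_n$ takes the values $\pm M^{-21/4}$, such that the following holds for $I\in\mathcal I$. Every monomial of degree three has $|D|\ge c/x_{\min}$. Moreover $|D|\ge cM^{-5}$ for every monomial that is
\begin{enumerate}
\item[(a)] of degree four, contains a pump, and is not a product of actions;
\item[(b)] of degree five, contains at least three pumps, and is not $\mathfrak m_n$ or $\bar{\mathfrak m}_n$;
\item[(c)] of degree six, contains only pumps, and is not a product of actions.
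\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(x)=q/(x(x+q))$. By \eqref{fib} and \eqref{psi},
\[
D_x=g(x)-\frac1Q+\frac{3m'}{4L^2Q}+O(M^{-11/2}+L^{-2}x^{-3}).
\]
Let $x_*\asymp M^2$ solve $g(x_*)=1/Q-3m/(4L^2Q)$, and let $n$ be the integer in $[x_*+1,x_*+2)$. Then $g(x_*)-g(n)\asymp M^{-5}$ and $L^2Q\asymp M^{9/2}$. So $D_n\le-cM^{-5}$ at $I=0$, and $D_n\ge cM^{-5}$ at $I=C_1M^{-1/2}$ if $C_1$ is large. Choose $\mathcal I$ with the stated endpoint values and with $|D_n|\le M^{-21/4}$ on it.

For $x\ne n$ we have $|g(x)-g(n)|\ge cM^{-5}$. For $x\le n/2$ we also have $|g(x)-g(n)|\ge cx^{-2}$. Hence
\begin{equation}\label{Dx}
|D_x|\ge cM^{-5}\qquad\text{for }x\ne n,\ I\in\mathcal I .
\end{equation}

If all $x_k$ but one have the same sign, then $|\Sigma|\ge1/x_{\min}$. By \eqref{D} this settles degree three, and a part of (a). If the $x_k$ in (a) cancel in pairs, the monomial is a product of actions, by the two momentum conditions. In the remaining case $u+v=u'+v'$ with $0<u<u'\le v'<v$, and
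\[
|\Sigma|=(u'-u)\Big(\frac1{uu'}-\frac1{vv'}\Big)\ge\frac1{4u^3}.
\]
This proves (a). In (c), zero momentum forces the net multiplicities of $p_0,p_1,p_2$ to be a nonzero multiple of $(1,1,-1)$, so $|\Sigma|\ge1/M$.

For (b), let $x_1,x_2,x_3$ be pumps, with sum $\sigma$ and sum of reciprocals $\theta$. Let $x,x'$ be the other two entries. Then $x+x'=-\sigma$ and $\Sigma=\theta-\sigma/(xx')$. We argue up to conjugation. If two of the three pumps cancel, or if $\sigma=0$, the monomial is an action times a cubic monomial containing a pump, and $|D|\ge c/M$. Suppose the pumps are $(p_1,p_2,-p_0)$. Then either the monomial is some $\mathfrak m_x$ and \eqref{Dx} applies, or $x,x'<0$ and $|D|\ge c/M$.

In all other cases $|\sigma|\asymp M$ and $|\theta|\asymp1/M$. Indeed, for integers $n_i$, the number $n_0+n_1\varphi+n_2\varphi^2$ vanishes only on multiples of $(1,1,-1)$, and $n_0+n_1\varphi^{-1}+n_2\varphi^{-2}$ vanishes only on multiples of $(-1,1,1)$. If $\min(|x|,|x'|)/M$ is sufficiently small or sufficiently large, then $|\Sigma|\ge c/x_{\min}$ and we are done. So let $|x|,|x'|\asymp M$. The error in \eqref{D} is now $O(M^{-9/2})$, and it suffices to show $|\Sigma|\ge cM^{-4}$. There are four patterns of pumps.

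\emph{Pattern $(p,p,p)$.} Here $\Sigma=3(xx'-p^2)/(pxx')$. The numerator is nonzero, because $x+x'=-3p$, $xx'=p^2$ has no integer solution.

\emph{Pattern $(p,p,p')$, with $p'$ of either sign and $|p'|\ne p$.} Here
\[
pp'xx'\,\Sigma=(p+2p')xx'-(2p+p')pp'.
\]
The greatest common divisors of $p+2p'$ with $p'$, $p$ and $2p+p'$ divide $1$, $2$ and $3$ respectively. If the right side vanished, we would have $|p+2p'|\le6$. This contradicts $|\theta|\asymp1/M$.

\emph{Pattern $(p_0,-p_1,p_2)$.} Here $\sigma=2p_0$ and $\theta=2/p_2+1/Q$. Either $xx'<0$ or $0<xx'\le p_0^2$. In both cases $|\Sigma|\ge c/M$.

\emph{Pattern $(p_0,p_1,p_2)$.} Here $\sigma=2p_2$ and $\theta=2/p_0-1/Q$, so
\[
p_0xx'\,\Sigma=2xx'-2p_0p_2-\frac{xx'}{p_1p_2}.
\]
If $|\Sigma|\le M^{-2}$, then $xx'\sim p_0p_2$, and the last fraction tends to $\varphi^{-1}\notin\Z$. Hence $|\Sigma|\ge cM^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KGlow}]
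\emph{Step 1: a second normal form.} Fix $I^0\in\mathcal I$ and regard $G(y;I^0)$ as a Hamiltonian in $y$. We first remove $G_3$. By Lemma \ref{tune}, the coefficients of the generating function $\chi_3$ are at most $CI^0\omega_{\min}\prod\omega_{a_k}^{-1/2}$, where $\omega_{\min}$ is the least of the three frequencies. These numbers are bounded, so the flow of $\chi_3$ obeys the estimates of Lemma \ref{l1} with $\gamma=1$. In a bracket with $\chi_3$, the contracted index contributes a factor at most $\omega_{\min}^{-1}$. Hence $\|\{f,\chi_3\}\|\le CI^0\|f\|$. After this step the coefficient of $\mathfrak m_n$ is therefore
\[
\kappa=(24+O(I^0))\prod_{k=1}^5(2\omega_{a_k})^{-1/2},\qquad M^{-6}\le|\kappa|\le1 .
\]
Next we remove the monomials (a), (b), (c) by Lemma \ref{l1}, with order $6$ and $\gamma=M^{-6}$. As there is no cubic term, $\kappa$ is unchanged.

\emph{Step 2: the data.} Put
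\[
\eps_0=M^{-1/4},\qquad b=\eps_0(LM)^{-s},\qquad \alpha=\eps_0(Ln)^{-s},\qquad T=\frac{\pi}{2|\kappa|b^3}.
\]
In the final coordinates take $\zeta=\sqrt{I^0}$, $y_{p_0}=y_{p_1}=y_{p_2}=b$, $y_n=\alpha$, and all other modes zero. Write $X\preceq Y$ if $X\le C_sM^CY$ with $C$ absolute. Then $\alpha\preceq b^{11/7}\preceq\alpha$ and $T\preceq b^{-3}$. For $s\ge s_1$ with $s_1$ large, we get $T\le b^{-4}$, and every quantity $\preceq b^{1/7}$ tends to zero.

Let $\eta$ denote the modes of $y$ other than the pumps. We work on a subinterval of $[0,T]$ on which $|y_{p_i}|\le2b$, $\|\eta\|_{\ell^1}\le3\alpha$ and $|\zeta|\le2\sqrt{C_1}\,\eps_0$. Since $\eps_0^K\le b^{10}$, we have $|I-I^0|\le Cb^6$ there. So the remainder $R$ and the variation of $I$ contribute only $O(b^6)$ to the equation for $y$.

\emph{Step 3: the dynamics.} Apart from $\mathfrak m_n$, its conjugate and products of actions, the normalized Hamiltonian contains only
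\begin{itemize}
\item quartic terms with no pump;
\item quintic terms with at most two pumps;
\item sextic terms with at least one factor $\eta$;
\item a remainder whose vector field is $\preceq b^6$.
\end{itemize}
Hence the pump equations consist of a real frequency and an error $\preceq b^2\alpha^2+b\alpha^3+b^4\alpha+b^6\preceq b^2\alpha^2$. It follows that $\big||y_{p_i}|^2-b^2\big|\preceq b^3\alpha^2T\preceq\alpha^2$.

Let $\tilde\lambda_x$ be $\lambda_{Lx}(I^0)$ plus the shift produced by the quartic action terms at $|y_{p_i}|=b$, $\eta=0$. The true frequencies differ from these constants by $\preceq\alpha^2$, and $\alpha^2T\preceq b^{1/7}$. Therefore
\[
y_{p_i}(t)=b\,\mathrm e^{-\ii\tilde\lambda_{p_i}t}(1+o(1)).
\]
The shifts are $\preceq b^2$ and depend continuously on $I^0$. By Lemma \ref{tune} and the intermediate value theorem, we can choose $I^0\in\mathcal I$ such that
\[
\tilde\lambda_{p_1}+\tilde\lambda_{p_2}-\tilde\lambda_{p_0}+\tilde\lambda_n-\tilde\lambda_{n+q}=0 .
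\]
The equation for $\eta$ consists of real frequencies, the coupling due to $\mathfrak m_n$, and an error whose $\ell^1$ norm is $\preceq\alpha^3+b^2\alpha^2+b^5\preceq\alpha^3$. Over time $T$ this error contributes $o(\alpha)$. The coupling is an exactly resonant linear rotation, up to a factor $1+o(1)$. Thus
\[
|y_n|=\alpha\cos(|\kappa|b^3t)+o(\alpha),\qquad |y_{n+q}|=\alpha\sin(|\kappa|b^3t)+o(\alpha),
\]
and the rest of $\eta$ is $o(\alpha)$ in $\ell^1$. This closes the bootstrap on $[0,T]$.

\emph{Step 4: the original variables.} Take the weight $W_a=\min(\jp a,\jp{Ln})^s$ in Lemma \ref{l1}. The solution has $W$-norm $O(\eps_0)$, and the transformations move it by $o(\eps_0)$. At $t=0$ the same holds for $W_a=\jp a^s$. Hence $\eps=\|\xi(0)\|_s\asymp\eps_0$, and
\[
\jp{Ln}^{2s}J_{Ln}(0)=(1+o(1))\eps_0^2,\qquad \jp{Ln}^{2s}J_{Ln}(T)=o(\eps_0^2).
\]
Finally $T\preceq M^{21s/4}$, so $T\le\eps^{-22s}$ if $s_1$ is large.
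\end{proof}

\subsection{Nonlinear Schr\"odinger equation in high dimension}

Now $u=\sum\xi_a\mathrm e^{\ii a\cdot x}$, $\|u\|_{H^s}=\|\xi\|_s$ and
\[
\omega_a=|a|^2+\nu_a,\qquad \nu_a=v_a\jp a^{-m},\qquad |v_a|\le\tfrac12 .
\]
``Almost every $V$'' refers to independent, uniformly distributed $v_a$.

\begin{theorem}\label{NLSup}
Let $m>d/2$. For almost every $V$, every $g$ and every $r\ge1$, the origin is $r$-stable in $H^s$ for all $s>\frac12(m+7d)(r+2)+\frac d2$.
\end{theorem}

\begin{theorem}\label{NLSlow}
Let $g=|u|^2u$ and $m>0$. Assume that $1$ and the numbers $\nu_a$ are linearly independent over $\mathbb Q$, which holds for almost every $V$. For every $s>1$ and $\Gamma>1$ there is $C>0$ such that, for every $\eps\in(0,1]$, some smooth solution satisfies
\[
\|u(0)\|_{H^s}\le\eps,\qquad \|u(T)\|_{H^s}\ge\Gamma\eps,\qquad 0<T\le C\eps^{-2-8s/m}.
\]
\end{theorem}

Since $m+7d<15m$ when $m>d/2$, these two theorems determine the threshold up to an absolute factor.

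\begin{corollary}
Let $g=|u|^2u$ and $m>d/2$. For almost every $V$ and all $r\ge9$,
\[
\tfrac18m(r-1)\le s_*(r)\le\tfrac12(m+7d)(r+2)+\tfrac d2 .
\]
\end{corollary}

\begin{remark}
Theorem \ref{NLSup} is stated for super-actions. Lemma 4.4 of \cite{LX} asserts a lower bound on $\Omega$ that would control individual actions, but for $x$-dependent $g$ that bound is not available. Indeed, the monomial $\xi_{(N,1)}\bar\xi_{(N,-1)}|\xi_0|^2$ has $|\Omega|\le N^{-m}$, while $\M$ and $\Pi$ stay bounded.
\end{remark}

\begin{proof}[Proof of Theorem \ref{NLSup}]
By Corollary \ref{cor}, it suffices to show that for each $l\ge3$, almost surely $|\Omega(\bj)|\ge\gamma\Pi(\bj)^{-m-7d}$ for some $\gamma>0$ and all $\bj\notin\mathcal J_l$.

Order $|a_1|\ge\dots\ge|a_l|$. Suppose first that every $a$ with $|a|\le|a_3|$ has net multiplicity zero. Then $\Omega$ is $\pm\omega_{a_1}$ or $\pm\omega_{a_1}\pm\omega_{a_2}$, with nonzero indices, and with $|a_1|\neq|a_2|$ in the case of a difference. So $|\Omega|\ge1/2$.

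Otherwise $\Omega$ involves some $\nu_a$ with $\jp a\le\Pi$, and hence
\begin{equation}\label{prob}
\mathbb P\big(\operatorname{dist}(\Omega,\Z)\le\eta\big)\le C\eta\Pi^m\qquad\text{for all }\eta>0.
\end{equation}
Fix $j_3,\dots,j_l$ and a small $\epsilon>0$. Put $\eta_0=\gamma^{1/5}\Pi^{-m-d-\epsilon}$ and $B=(2/\eta_0)^{1/m}>\Pi$.

If $\jp{a_2}\ge B$, then $|\nu_{a_1}|+|\nu_{a_2}|\le\eta_0/2$, and \eqref{prob} holds for $\sum_{k\ge3}\delta_k\omega_{a_k}$ in place of $\Omega$. So $|\Omega|\ge\eta_0/2$ for all such $j_1,j_2$, outside an event of probability $C\gamma^{1/5}\Pi^{-d-\epsilon}$.

If $\jp{a_2}<B$, then $|\Omega|\le1$ forces $|a_1|\le CB$. By \eqref{prob}, these pairs contribute probability at most $C\gamma\Pi^{-7d}B^{2d}\le C\gamma^{1/5}\Pi^{-d-\epsilon}$. Here we used $2d(1+d/m)<6d$ and the smallness of $\epsilon$. Now sum over $j_3,\dots,j_l$ and let $\gamma\to0$.
\end{proof}

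For Theorem \ref{NLSlow} we may take $d=2$, by using solutions that depend on two variables only. Call $(a_1,a_2,a_3,a)$ a \emph{rectangle} if $a_1-a_2+a_3=a$ and $|a_1|^2-|a_2|^2+|a_3|^2=|a|^2$. We use the following result of \cite[Section 2]{CKSTT}, stated after a gauge transformation, a complex conjugation and a rescaling.

\begin{lemma}[\cite{CKSTT}]\label{Iteam}
Let $s>1$ and $\Gamma>1$. There is a finite set $S\subset\Z^2\setminus\{0\}$ that contains the fourth vertex of every rectangle with three vertices in $S$, and there is a solution, supported in $S$, of
\[
\ii\dot b_a=\sum_{(a_1,a_2,a_3,a)\text{ rectangle}}b_{a_1}\bar b_{a_2}b_{a_3},
\]
such that $\sum|a|^{2s}|b_a(0)|^2<1/16$ and $\sum|a|^{2s}|b_a(T_0)|^2>4\Gamma^2$ for some $T_0>0$.
\end{lemma}

We may assume that no two points of $S$ are parallel. To arrange this, replace $S$ by $RS+p$, where $p$ is parallel to no difference of distinct points of $S$ and $R$ is a large integer, and rescale $b$.

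\begin{proof}[Proof of Theorem \ref{NLSlow}]
The cascade will take place on $NS$, where $N=\lceil C_0\eps^{-4/m}\rceil$ and $C_0$ is large. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $\eps$.

\emph{Step 1: the low modes.} For $a\in S$ put $n_a=R_aa^\perp$, and let $S_0=\{0\}\cup\{n_a:a\in S\}$. Choose the integers $R_a$ large and of widely different sizes. Then, for $a\in S$ and distinct $n,n'\in S_0$,
\begin{equation}\label{perp}
a\cdot(n-n')=0\quad\Longleftrightarrow\quad\{n,n'\}=\{0,n_a\}.
\end{equation}
Since $\nu_0\ne0$, we can also arrange that all the numbers $\theta_a=\nu_{n_a}-\nu_0$ have the same sign $\varsigma$. The set $S_0$ does not depend on $N$. Write $\zeta_n=\xi_n$ and $I_n=|\zeta_n|^2$ for $n\in S_0$, and $y_a=\xi_a$ for $a\notin S_0$.

\emph{Step 2: averaging.} Fix a large $K=K(s,m)$. Let $\E$ consist of the multi-indices of length at most $K$ in which $\sum\delta_k|a_k|^2\ne0$, or in which some point of $S_0$ has nonzero net multiplicity. We claim that $\inf_\E|\Omega|>0$.

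Suppose instead that $\Omega\to0$ along a sequence in $\E$. After passing to a subsequence, the length and the signs are constant, and each index is constant or tends to infinity. The integer $\sum\delta_k|a_k|^2$ is bounded, so we may take it to be constant too. In the limit we get a nontrivial rational relation between $1$ and finitely many $\nu_a$, contrary to the hypothesis.

Lemma \ref{l1}, with $\varrho_a=1$, now transforms $H$ into
\[
h(I)+\sum_{a\notin S_0}\lambda_a(I)|y_a|^2+G_4(y;I)+G_{\ge6}(y;I)+R,\qquad \|X_R(\xi)\|_{\ell^1}\le C\|\xi\|_{\ell^1}^K .
\]
The subscripts indicate the degree in $y$. Odd degrees are absent by gauge invariance. Moreover, $G_4(y;I)$ differs by $O(|I|)$ from $\frac12\sum y_{a_1}\bar y_{a_2}y_{a_3}\bar y_{a_4}$, where the sum is over rectangles avoiding $S_0$.

\emph{Step 3: the frequencies.} We claim that for $a\in S$,
\begin{equation}\label{lam}
\lambda_{Na}(I)=\omega_{Na}+2\sum_nI_n+\kappa_aI_0I_{n_a}+o(1)|I|^2+O(|I|^3),
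\end{equation}
where
\[
\kappa_a=\frac4{\theta_a}-\frac4{2|n_a|^2+\theta_a}.
\]
The linear term comes from $P=\frac12\sum\xi_{a_1}\bar\xi_{a_2}\xi_{a_3}\bar\xi_{a_4}$. The sextic part of the normal form is the part outside $\E$ of $\frac12\{P^\E,\chi_4\}$, where $P^\E$ is the part of $P$ in $\E$.

Put $e=Na$. A quartic monomial containing $y_e\bar y_e$ and a low mode is a product of actions, so it is not in $\E$. Hence the coefficient of $I_nI_{n'}|y_e|^2$ arises only from contracting a monomial with its conjugate, and the monomial contains $y_e$ and two low modes. Monomials with $\bar\zeta_n\bar\zeta_{n'}$ have divisors of size $N^2$ and contribute $o(1)$. For $n\ne n'$, the term $2y_e\bar y_{e+n-n'}\zeta_n\bar\zeta_{n'}$ contributes
\[
\frac{4I_nI_{n'}|y_e|^2}{\omega_e+\omega_n-\omega_{e+n-n'}-\omega_{n'}} .
\]
By \eqref{perp}, this divisor has size at least $cN$ unless $\{n,n'\}=\{0,n_a\}$. It equals $\theta_a+o(1)$ for $(n,n')=(n_a,0)$, and $-2|n_a|^2-\theta_a+o(1)$ for $(n,n')=(0,n_a)$. This proves \eqref{lam}. Note that every $\kappa_a$ is nonzero and has sign $\varsigma$.

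\emph{Step 4: tuning.} Put $\delta=N^{-m/2}$, $I_0=\delta$ and $I_{n_a}=\delta t_a/|\kappa_a|$, with $t\in[\frac14,2]^S$. By \eqref{lam}, the equations
\begin{equation}\label{res}
\lambda_{Na}(I)=|Na|^2+2\sum_nI_n+\varsigma\delta^2\qquad(a\in S)
\end{equation}
take the form $t_a=1-\varsigma\nu_{Na}\delta^{-2}+o(1)$, with a right side continuous in $t$. Since $|\nu_{Na}|\le\delta^2/2$, Brouwer's theorem gives a solution $I=I^0$. For these actions, every rectangle in $NS$ is exactly resonant.

\emph{Step 5: the cascade.} Put $\alpha=\eps N^{-s}$ and $T=T_0\alpha^{-2}$. In the normalized coordinates take $\zeta_n(0)=\sqrt{I^0_n}$, $y_{Na}(0)=\alpha b_a(0)$, and all other modes zero. Define $\tilde y$, supported in $NS$, by
\[
\tilde y_{Na}(t)=\alpha\,\mathrm e^{-\ii\lambda_{Na}(I^0)t}\,b_a(\alpha^2t).
\]
By \eqref{res} and Lemma \ref{Iteam}, $\tilde y$ solves exactly the equation with Hamiltonian
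\[
\sum\lambda_a(I^0)|y_a|^2+G_4(y;0).
\]
We work on a subinterval of $[0,T]$ on which $\|y-\tilde y\|_{\ell^1}\le\alpha$ and $|I-I^0|\le\delta$. There $\|\xi\|_{\ell^1}\le C(N^{-m/4}+N^{-s})$. Since $\alpha\ge N^{-s-m/4}$, we can fix $K$ so that $\|\xi\|_{\ell^1}^K\le C\alpha^6$. Then $|I-I^0|\le C\alpha^4$, which is $o(\delta)$ because $\alpha^4\le\eps^4N^{-4s}$ and, if necessary, $K$ may be increased to make this bound any power of $\alpha$.

So $y$ solves the same equation as $\tilde y$, up to an error of $\ell^1$ norm at most $C(\delta\alpha^3+\alpha^5)=o(\alpha^3)$. The linear flow is an isometry of $\ell^1$, and the cubic term has Lipschitz constant $O(\alpha^2)$. Gronwall's inequality gives $\|y-\tilde y\|_{\ell^1}=o(\alpha)$, which closes the bootstrap on $[0,T]$.

It remains to return to the original variables. At $t=0$ the low modes have norm at most $C\sqrt\delta\le CC_0^{-m/4}\eps$, and the high modes have $H^s$ norm at most $(\frac14+o(1))\eps$. By Lemma \ref{l1} with $W_a=\jp a^s$, the transformation changes the datum by $o(\eps)$ in $H^s$. So $\|u(0)\|_{H^s}\le\eps$ if $C_0$ is large.

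At $t=T$ use $W_a=\min(\jp a,N)^s$. The solution has $W$-norm $O(\eps)$, so the transformation changes each mode of $NS$ by $o(\eps N^{-s})=o(\alpha)$. Thus $|\xi_{Na}(T)|=\alpha(|b_a(T_0)|+o(1))$ in the original variables, and $\|u(T)\|_{H^s}\ge\Gamma\eps$. Finally, $T=T_0\eps^{-2}N^{2s}\le C\eps^{-2-8s/m}$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

The first lemma refines the Vandermonde argument of \cite{B03}. As in \cite{BeG1}, the bound involves only the smallest index that does not cancel.

\begin{lemma}\label{sub}
Let $h(m)=n+\sum_{i=1}^kw_i\sqrt{b_i^2+m}$, where $n\in\mathbb R$, the $w_i$ are nonzero integers, and $0\le b_1<\dots<b_k$ are integers. Then for every $\eta>0$,
\[
\operatorname{meas}\{m\in[1,2]:|h(m)|\le\eta\}\le C_k\big(\eta\jp{b_1}^{3k-2}\big)^{1/k}.
\]
\end{lemma}

\begin{proof}
Put $t_j=(b_j^2+m)^{-1}\in(0,1]$. For $i\ge1$ we have $h^{(i)}=c_i\sum_jw_jt_j^{1/2}t_j^{i-1}$ with $c_i\ne0$. Combine these identities using the coefficients of the polynomial $\prod_{j\ge2}(t-t_j)$, which are bounded by $2^k$. This gives
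\[
t_1^{1/2}\prod_{j\ge2}(t_1-t_j)\le C_k\max_{1\le i\le k}|h^{(i)}(m)| .
\]
Since $t_1-t_j\ge c\jp{b_1}^{-3}$, the maximum is at least $A=c_k'\jp{b_1}^{2-3k}$ for every $m$.

Each set $\{|h^{(i)}|\ge A\}$ belongs to a semialgebraic family depending only on $k$. So it is a union of at most $C_k$ intervals \cite{BCR}. On an interval where $|h^{(i)}|\ge A$, the set $\{|h|\le\eta\}$ has measure at most $C_i(\eta/A)^{1/i}$, by the one-dimensional sublevel estimate \cite{CCW}. This proves the lemma for $\eta\le A$, and the case $\eta>A$ is trivial.
\end{proof}

The second lemma is the usual Birkhoff normal form in the Wiener algebra. Fix numbers $0<\varrho_a\le1$. For a homogeneous polynomial $f$ with zero momentum and symmetric coefficients, put $\|f\|=\sup|f_{\bj}|/\prod\varrho_{a_k}$. For $W_a=\min(\jp a,N)^s$ with $1\le N\le\infty$, put $\|\xi\|_W=\sum W_a|\xi_a|$.

\begin{lemma}\label{l1}
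Let $H=H_0+P$, where $P$ is a real polynomial of order at least three with zero momentum and $\|P_l\|\le C'$. Let $\E$ be a set of multi-indices of length between $3$ and $K$, invariant under permutations and conjugation, on which $|\Omega|\ge\gamma$, where $0<\gamma\le1$. Then there is a canonical transformation $\phi$ on $\{\|\xi\|_{\ell^1}<c\gamma\}$ such that $H\circ\phi=H_0+Z+R$. Here $Z$ is a polynomial of degree at most $K$, with zero momentum and no monomial in $\E$, and
\begin{gather*}
\|Z_l\|\le C\gamma^{3-l},\qquad \|X_R(\xi)\|_{\ell^1}\le C\gamma^{2-K}\|\xi\|_{\ell^1}^K,\\
\|\phi(\xi)-\xi\|_W\le C\gamma^{-1}\|\xi\|_{\ell^1}\|\xi\|_W,\qquad \|D\phi^{\pm1}\|_{\ell^1\to\ell^1}\le2 .
\end{gather*}
The constants depend only on $K$, $s$, $C'$ and the degree of $P$.
\end{lemma}

\begin{proof}
Replacing $H(\xi)$ by $\gamma^{-3}H(\gamma\xi)$ reduces the lemma to $\gamma=1$. In a Poisson bracket, the contracted index is determined by momentum conservation once its sign is fixed. So $\|\{f,g\}\|\le C\|f\|\|g\|$. Young's inequality and $W_{a+b}\le2^s(W_a+W_b)$ give
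\[
\|X_f(\xi)\|_W\le C\|f\|\,\|\xi\|_{\ell^1}^{l-2}\|\xi\|_W
\]
for $f$ of degree $l$. For $l=3,\dots,K$, remove the monomials of degree $l$ in $\E$ by the time-one flow of $\chi_l$, where $(\chi_l)_{\bj}=\ii f_{\bj}/\Omega(\bj)$ and $f$ is the current term of degree $l$. Each $\|\chi_l\|$ is bounded. The estimates follow from Gronwall's inequality and from analyticity in $\ell^1$, as in the proof of Theorem \ref{main}.
\end{proof}

The same vector field estimate, with $N=\infty$ and arbitrary $s$, shows that $\phi$ preserves smoothness. It also shows that the solutions in Section \ref{s4} stay smooth as long as their $\ell^1$ norm is bounded.

\end{document}
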